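# Sharp Asymptotics for Unit Propagation on Random Formulas at the Critical Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit propagation has been used since 1986 to satisfy random Boolean formulas without backtracking. Its success probability stays positive below a critical clause density and vanishes above it. In 2004–2006, Deroulers and Monasson predicted by non-rigorous methods how this probability decays in the critical window. We prove their predictions for the shortest-clause algorithms, a family containing UC, SC and GUC. In one regime the decay is a stretched exponential, generically with exponent $1/6$, and its constant is an integral of Airy eigenvalues. In the other regime it is a power of the number of variables, and we find both the exponent and the prefactor. Applications include random $k$-SAT, all critical points of random $(2+p)$-SAT, and mixtures with higher exponents.

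*Keywords:* random satisfiability; unit propagation; critical window; Skorokhod map; Airy function.

## 1. Introduction

Take a random formula with $n$ Boolean variables and $\beta n$ clauses of length three, and assign the variables one at a time. If some clause has only one literal left (a *unit clause*), make that literal true. Otherwise make a random literal true. This is the Unit Clause algorithm (UC) of Chao and Franco [5].

The unit clauses form a queue. One is served at each step, and after $tn$ steps new ones arrive at rate $\rho(t)=\frac32\beta t(1-t)$. The algorithm fails when the clause being served contradicts one that is waiting. For $\beta<8/3$ the queue stays short, and the success probability $P_n$ is bounded away from zero. At $\beta=8/3$ the queue passes through heavy traffic near $t=1/2$.

The steps with no unit clause can be used better. The algorithm SC of Chvátal and Reed [8] satisfies a clause of length two when there is one. The algorithm GUC [6] always satisfies a shortest clause. Frieze and Suen [11] showed that the threshold of GUC on 3-SAT is $3.003\ldots$, and computed $\lim P_n$ below it. See [1] for a survey, and [2] for mixtures of clauses of lengths two and three. For random XORSAT, Chatterjee et al. [7] recently computed $\lim P_n$ below the threshold and proved $P_n\to0$ above it. These results do not give the rate of decay at the threshold, and we know of no published proof of such a rate. The work [4, 13] on the critical window of 2-SAT concerns a different quantity, the probability that a solution exists.

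Deroulers and Monasson [9, 10] studied densities within $O(n^{-1/3})$ of the threshold. They predicted three kinds of behavior.

- **Stretched exponential.** If $\rho$ touches the level $1$ quadratically, then $-\log P_n$ has order $n^{1/6}$. Its constant is an explicit Airy integral, the same for all algorithms up to rescaling.
- **Higher exponents.** A contact of order $m$ replaces $1/6$ by $(m-1)/(3m)$.
- **Power law.** If $\rho$ starts at $1$ and decreases linearly, then $P_n$ is asymptotic to a constant times $n^{-\gamma}$, with $\gamma$ independent of the algorithm.

Their derivation assumes a scaling form for the law of the queue. We prove all three predictions, with exact constants, for a family of algorithms that contains UC, SC and GUC.

There are two difficulties. First, success is a rare event, and the queue relaxes about $n^{1/6}$ times inside the window. A single weak limit theorem therefore does not determine $P_n$. Second, for SC and GUC the arrival rate depends on how often the queue has been empty.

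We handle the second difficulty pathwise. For each $r$, the number of clauses of length at most $r$ switches between two regimes, according to whether it is zero. The time it spends at zero is within one of a running extremum. This makes all clause counts Lipschitz functions of a martingale noise, up to a bounded error, and gives concentration on a scale finer than the window. For the first difficulty we cut the window into blocks, and pass from block to block with a perturbed Airy eigenfunction.

### 1.1. Notation

We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The norm $|\cdot|$ of a vector is its $\ell^1$ norm, and $W$ is a standard Brownian motion. The relation $x_n\sim y_n$ means $x_n/y_n\to1$, and $\asymp$ means equality up to positive constant factors.

The letters $C,c$ without subscripts are positive constants that may change from line to line. They may depend on the algorithm, the densities, and the parameters $T,\nu$ of Section 5. They do not depend on $n$ or on the cutoff $K$. All estimates are for large $n$.

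### 1.2. Organization of this article

Section 2 recalls reflection and introduces the Airy eigenvalue. Section 3 defines the algorithms and their fluid paths, and states Theorem 1. Section 4 works out the classical cases. Section 5 proves the theorem, using lemmas whose proofs are collected in the Appendix.

## 2. Background: Reflection and Killed Brownian Motion

The Skorokhod reflection [15] of a path $y$ with $y(0)\ge0$ is
$$\Gamma(y)(t)=y(t)+\sup_{s\le t}y(s)_- .$$
The map $\Gamma$ is 2-Lipschitz for the uniform norm on every interval $[0,t]$. For continuous $y$, the second term is constant on intervals where $\Gamma(y)>0$.

In discrete time, let $Y_{j+1}=(Y_j+X_j)_+$ and $S_j=X_0+\dots+X_{j-1}$. Then for $i\le j$,
$$Y_j=\max\Big\{Y_i+S_j-S_i,\ \max_{i\le l\le j}(S_j-S_l)\Big\}.\tag{1}$$
In other words, from time $i$ on, $Y$ is the reflection of $Y_i+S-S_i$.

For $a\in\mathbb R$ and $x\ge0$, let $R$ be the reflection of $s\mapsto x+W_s+as$. Killing $R$ at rate $R/2$ gives the operator
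$$\mathcal P_a\phi(x)=\mathrm E\Big[\exp\Big(-\frac12\int_0^1R_s\,ds\Big)\phi(R_1)\Big].$$
The following eigenvalue problem is the one identified in [9].

**Lemma 1.** *The equation $\operatorname{Ai}'(z)=a\operatorname{Ai}(z)$ has exactly one solution $z=z(a)$ to the right of all zeros of $\operatorname{Ai}$. Put*
$$\sigma(a)=\frac{a^2-z(a)}2,\qquad f_a(x)=e^{-ax}\,\frac{\operatorname{Ai}(x+z(a))}{\operatorname{Ai}(z(a))},\quad x\ge0 .$$

*(a) The function $\sigma$ is positive and continuous, and $\sigma(a)\sim1/(4|a|)$ as $a\to-\infty$.*

*(b) The function $f_a$ is positive and decreasing, $f_a(0)=1$, and $\mathcal P_af_a=e^{-\sigma(a)}f_a$.*

*(c) For $a$ in a compact interval, $f_a(x)$ is Lipschitz in $(a,x)$. Both $f_a(x)$ and $\mathcal P_a1(x)$ tend to zero as $x\to\infty$, uniformly in such $a$.*

## 3. Definitions and the Main Result

### 3.1. Formulas and algorithms

Fix $k\ge2$ and $1\le\ell\le k$. Let $\alpha^{(n)}=(\alpha^{(n)}_2,\dots,\alpha^{(n)}_k)$ be such that each $n\alpha^{(n)}_r$ is a non-negative integer. Our formula has $n$ variables and $n\alpha^{(n)}_r$ clauses of length $r$. The clauses are independent, and each is uniform among the $2^r\binom nr$ clauses of its length.

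**Definition 1.** One step of the *shortest-clause algorithm* $\mathrm{SC}_\ell$ is as follows. If there is a clause of length at most $\ell$, *select* a uniformly random shortest clause and choose a uniformly random literal in it. Otherwise choose a uniformly random literal on an unassigned variable. Make the chosen literal true, delete the satisfied clauses, and delete the opposite literal from the other clauses.

The algorithm *succeeds* if it assigns all variables without creating an empty clause. We denote the probability of success by $P_n$.

Thus $\mathrm{SC}_1$ is UC, $\mathrm{SC}_2$ is SC, and $\mathrm{SC}_k$ is GUC.

### 3.2. The fluid path

For $\mathbf c=(c_1,\dots,c_k)$, with $c_{k+1}=0$, put
$$g_1(t,\mathbf c)=\frac{2c_2-c_1}{2(1-t)},\qquad g_r(t,\mathbf c)=\frac{(r+1)c_{r+1}-2rc_r}{2(1-t)},\quad 2\le r\le k .$$

**Definition 2.** Let $\alpha\in[0,\infty)^{k-1}$ and $\alpha_1=0$. The *fluid path* from $\alpha$ is the continuous solution on $[0,1)$ of
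$$\begin{aligned}
c_1+\dots+c_r&=\Gamma\Big(\alpha_1+\dots+\alpha_r+\int_0^{\cdot}\big[(g_1+\dots+g_r)(s,\mathbf c(s))-1\big]\,ds\Big),&& r\le\ell,\\
c_r&=\alpha_r+\int_0^{\cdot}g_r(s,\mathbf c(s))\,ds,&& r>\ell .
\end{aligned}\tag{2}$$
Its *load* is $\rho(t)=c_2(t)/(1-t)$. We write $\mathbf c^{(n)}$ and $\rho_n$ for the path and the load from $\alpha^{(n)}$.

**Lemma 2.** *(a) The fluid path exists and is unique. For $T<1$ it is Lipschitz in $(t,\alpha)$, for $t\le T$ and bounded $\alpha$. A bounded path that satisfies (2) on $[0,T]$ up to a uniform error $e$ is within $Ce$ of $\mathbf c$.*

*(b) All $c_r$ are non-negative, and $c_2(t)+\dots+c_k(t)\le|\alpha|(1-t)^{3/2}$.*

**Definition 3.** The vector $\alpha$ is *critical* if there is $t_*\in[0,1)$ with $\rho(t_*)=1$ and $\rho(t)<1$ for all $t\ne t_*$.

**Lemma 3.** *Let $\alpha$ be critical. Then $c_1\equiv0$. Wherever $\rho>0$, the load is analytic, and with $v(t)=3c_3(t)/(2(1-t))$,*
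$$(1-t)\rho'=v-\rho\quad\text{if }\ell=1,\qquad (1-t)\rho'=v-1\quad\text{if }\ell\ge2.\tag{3}$$
*In particular, there are an integer $m\ge1$ and a number $\kappa>0$ such that*
$$1-\rho(t)\sim\kappa\Big|\frac{t-t_*}{1-t_*}\Big|^m,\qquad t\to t_* ,$$
*and $m$ is even if $t_*>0$.*

*Suppose also that $\alpha^{(n)}=\alpha+O(n^{-1/3})$. Then, uniformly on $[0,T]$ for each $T<1$,*
$$\rho_n-\rho=O(n^{-1/3}),\qquad c_1^{(n)}=O(n^{-1/3-1/(3m)}),\tag{4}$$
*and uniformly in a fixed neighborhood of $t_*$,*
$$\rho_n(t)-\rho(t)=\rho_n(t_*)-1+O(n^{-1/3}|t-t_*|)+o(n^{-1/3}).\tag{5}$$

### 3.3. Main result

**Theorem 1.** *Let $\alpha$ be critical for $\mathrm{SC}_\ell$, with $t_*,m,\kappa$ as above, and put $N_*=(1-t_*)n$. Assume that*

*(a) $\alpha^{(n)}=\alpha+O(n^{-1/3})$;*

*(b) $N_*^{1/3}(\rho_n(t_*)-1)\to a\in\mathbb R$.*

*Then the behavior of $P_n$ depends on $m$.*

1. Stretched exponential: *$m\ge2$. Let $\mathcal I=\mathbb R$ if $t_*>0$, and $\mathcal I=[0,\infty)$ if $t_*=0$. Then*
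$$-\log P_n\sim\kappa^{-1/m}\,N_*^{(m-1)/(3m)}\int_{\mathcal I}\sigma(a-|u|^m)\,du .$$

2. Power law: *$m=1$, so that $t_*=0$. Let $R$ be the reflection of $s\mapsto W_s+as-\kappa s^2/2$. Then the limit*
$$\mathcal A_\kappa(a)=\lim_{K\to\infty}K^{1/(4\kappa)}\,\mathrm E\exp\Big(-\frac12\int_0^KR_s\,ds\Big)$$
*exists in $(0,\infty)$, and*
$$P_n\sim\mathcal A_\kappa(a)\,e^{-J}\,n^{-1/(12\kappa)},\qquad J=\int_0^1\Big(\frac{\rho(t)^2}{4(1-t)(1-\rho(t))}-\frac1{4\kappa t}\Big)dt .$$

**Remark 1.** The first integral is finite by Lemma 1(a). The integrand of $J$ is bounded, by analyticity near $0$ and by Lemma 2(b) near $1$. The process $R$ in part 2 is of the type that describes critical random graphs [3].

**Remark 2.** The algorithm enters part 1 only through $t_*,m,\kappa,a$. In part 2 it also enters through the constant $J$. This is the universality predicted in [9, 10]. Those papers expect it for further rules, such as choosing literals by their numbers of occurrences. We do not treat such rules, nor loads that touch $1$ at several times.

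## 4. Examples and Applications

Throughout this section $\alpha$ is critical, $\lambda\in\mathbb R$, and
$$\alpha^{(n)}=(1+\lambda n^{-1/3})\alpha+O(1/n),\qquad \Phi(a)=\int_{\mathbb R}\sigma(a-u^2)\,du .$$

### 4.1. Random $k$-SAT

For UC, the equations for $c_2,\dots,c_k$ are linear and give
$$\rho(t)=(1-t)\sum_{r=2}^k\alpha_r\,r(r-1)2^{1-r}t^{r-2}.\tag{6}$$
Let all clauses have length $k\ge3$. The critical density is $\frac{2^{k-1}}k\big(\frac{k-1}{k-2}\big)^{k-2}$, with
$$t_*=\frac{k-2}{k-1},\qquad m=2,\qquad\kappa=\frac{k-1}{2(k-2)} .$$
Since $\rho$ is linear in $\alpha$, Theorem 1 gives
$$-\log P_n\sim\sqrt{\frac{2(k-2)}{k-1}}\,\Big(\frac n{k-1}\Big)^{1/6}\,\Phi\big((k-1)^{-1/3}\lambda\big).$$
For $k=3$ this is $(n/2)^{1/6}\Phi(2^{-1/3}\lambda)$. After a change of variables, it is the scaling function predicted in [9].

### 4.2. Random $(2+p)$-SAT

Let $k=3$, $\alpha_2=(1-p)\beta$ and $\alpha_3=p\beta$, where $0\le p\le1$. For UC, $\rho(t)=(1-t)(\alpha_2+\frac32\alpha_3t)$. For SC and GUC, at or below the critical density,
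$$\rho(t)=\alpha_2+\tfrac34\alpha_3t(2-t)+\log(1-t)\tag{7}$$
until this expression returns to zero. Afterwards $\rho=0$, because $v\le1$ at that time and $v$ is non-increasing. One checks these formulas by substitution in (2).

Both expressions are concave in $t$ and increasing in $\beta$. So each algorithm has one critical density $\beta_c$. Up to time $t_*$, formula (7) also gives $\rho_n$ with error $o(n^{-1/3})$: there $c_1^{(n)}+c_2^{(n)}$ is not reflected, and $c_1^{(n)}=o(n^{-1/3})$ by (4).

For all three algorithms, $v(t)=\frac32\alpha_3(1-t)^2$ up to and near $t_*$. If $\rho'(t_*)=0$, then (3) gives $v(t_*)=1$, $m=2$ and $\kappa=1$. Otherwise $t_*=0$ and $\kappa=1-\frac32\alpha_3$. Theorem 1 now gives the whole critical line.

**Corollary 1.** *For each of UC, SC and GUC the following hold.*

1. *If $p<2/5$, then $\beta_c=1/(1-p)$ and, with $\kappa=\frac{2-5p}{2(1-p)}$,*
$$P_n\sim\mathcal A_\kappa(\lambda)\,e^{-J}\,n^{-\frac{1-p}{6(2-5p)}} .$$
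2. *If $p=2/5$, then $\beta_c=5/3$ and $-\log P_n\sim\frac12n^{1/6}\Phi(\lambda)$.*
3. *If $p>2/5$, then $1-t_*=(\frac32p\beta_c)^{-1/2}$ and*
$$-\log P_n\sim\big((1-t_*)n\big)^{1/6}\,\Phi\big((1-t_*)^{1/3}\omega\lambda\big),$$
*where $\omega=1$ for UC, and $\omega=1-\log(1-t_*)$ for SC and GUC.*

For example, UC on critical 2-SAT has $P_n\sim e^{1/4}\mathcal A_1(\lambda)\,n^{-1/12}$.

For GUC on 3-SAT, $\frac32\beta_c-\log(\frac32\beta_c)=3$ and $\beta_c=3.003\ldots$. Relative to UC, the value of the scaling function is multiplied by about $0.990$, and its argument by about $1.718$. Both factors agree with [9].

### 4.3. Contacts of higher order

Take UC with $k\ge3$ and $\alpha_r=2^{r-1}/(r(r-1))$ for $2\le r\le k$, the mixture singled out in [9]. Then (6) becomes $\rho(t)=1-t^{k-1}$, and
$$-\log P_n\sim n^{\frac{k-2}{3(k-1)}}\int_0^\infty\sigma(\lambda-u^{k-1})\,du .$$

## 5. Proof of the Main Result

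Subsection 5.1 states three lemmas on the clause counts. Subsection 5.2 reduces the theorem to a statement about one queue. Subsections 5.3 and 5.4 treat the cases $m\ge2$ and $m=1$.

### 5.1. Estimates for the clause counts

Fix $T\in(t_*,1)$, and put $n_T=\lfloor Tn\rfloor$ and $N_j=n-j$. Let $C_r(j)$ be the number of clauses of length $r$ after $j$ steps, and let $\mathbf C(j)$ be the vector of these counts. The number of unit clauses that are not selected at the next step is
$$Q_j=(C_1(j)-1)_+ .$$

The *surviving chain* is the Markov chain $\mathbf C(j)$, $j\le n_T$, with $\mathbf C(0)=n(0,\alpha^{(n)})$ and the following transition. The selected clause, if there is one, is removed. The other clauses move independently:

- a clause of length $r\ge2$ is removed with probability $r/(2N_j)$, and shortened by one with probability $r/(2N_j)$;
- a unit clause is removed with probability $1/(2N_j-1)$.

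From now on $\mathbf C$ denotes this chain. Let $\pi_n$ be the success probability on a random formula with $N_{n_T}$ variables and clause counts $\mathbf C(n_T)$. The first lemma is the standard description of these algorithms; see [5, 11, 1].

**Lemma 4.** *We have*
$$P_n=\mathrm E\Big[\pi_n\prod_{j<n_T}\Big(1-\frac1{2N_j}\Big)^{Q_j}\Big].$$

**Lemma 5.** *Let $\alpha^{(n)}$ be bounded and $\frac12<\nu<1$. With probability at least $1-\exp(-cn^{2\nu-1})$,*
$$|\mathbf C(j)-n\mathbf c^{(n)}(j/n)|\le Cn^\nu\tag{8}$$
*for all $j\le n_T$.*

**Lemma 6.** *Let $\theta>0$, and let $T$ be sufficiently close to $1$. If (8) holds at $j=n_T$ and $Q_{n_T}\le n^{2/5}$, then $\pi_n\ge1-\theta/2$.*

### 5.2. Preliminary results

Fix $\nu$ with $\frac23-\frac1{6m}<\nu<\frac23$. Then
$$2\nu-1>\frac{m-1}{3m},\qquad n^{\nu-1}=o(n^{-1/3}),\qquad nc_1^{(n)}=O(n^\nu),$$
where the last relation follows from (4).

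Let $A_j$ be the number of 2-clauses shortened at step $j$, and $D_j$ the number of unselected unit clauses removed. Then $C_1(j+1)=Q_j-D_j+A_j$. Hence
$$Q_0=0,\qquad Q_{j+1}=(Q_j+X_j)_+,\qquad X_j=A_j-D_j-1 .\tag{9}$$

Let $\tau$ be the first $j\le n_T$ at which (8) fails, and $\tau=\infty$ if there is none. For $j<\tau$, the variables $A_j$ and $D_j$ are conditionally independent binomials. Their means are $\rho_n(j/n)+O(n^{\nu-1})$ and $O(n^{\nu-1})$.

For $j\ge\tau$ we redefine $X_j+1$ as a fresh Poisson variable with mean $\rho_n(j/n)$, and continue the recursion (9). Let $\mathcal F_j$ be generated by all the discrete variables of the first $j$ steps. Almost surely, for all $j<n_T$,
$$\begin{aligned}
\mu_j:=\mathrm E[X_j\mid\mathcal F_j]&=\rho_n(j/n)-1+O(n^{\nu-1}),&\mathrm E[X_j^6\mid\mathcal F_j]&\le C,\\
\operatorname{Var}(X_j\mid\mathcal F_j)&=\rho_n(j/n)+O(n^{\nu-1}),&\mathrm E[(X_j+1)_-^2\mid\mathcal F_j]&=O(n^{\nu-1}).
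\end{aligned}\tag{10}$$
The constants here are deterministic. For the modified queue, define
$$Z=\sum_{j<n_T}\frac{Q_j}{2N_j}.$$
On $\{\tau=\infty\}$, the product in Lemma 4 lies between $e^{-Z-O(n^{\nu-1})}$ and $e^{-Z}$. Lemmas 4–6 therefore give, for $T$ close to $1$ depending on $\theta$,
$$(1-\theta)\,\mathrm E\big[e^{-Z};\,Q_{n_T}\le n^{2/5}\big]-e^{-cn^{2\nu-1}}\le P_n\le\mathrm Ee^{-Z}+e^{-cn^{2\nu-1}}.\tag{11}$$

We measure the distance from the contact by
$$d_j=|j/n-t_*|^m,\qquad u_j=(\kappa N_*^{1/3})^{1/m}\,\frac{j-nt_*}{N_*},$$
so that $d_j\asymp|u_j|^mn^{-1/3}$. By (5), (10) and assumption (b), uniformly for bounded $u_j$,
$$N_*^{1/3}\mu_j=a-|u_j|^m+o(1),\qquad\operatorname{Var}(X_j\mid\mathcal F_j)=1+o(1).\tag{12}$$
Away from the contact, the queue is short.

**Lemma 7.** *There is $K_0\ge1$ with the following property. Let $i\le j\le n_T$ and $d_j\ge K_0n^{-1/3}$. Suppose $Y_i\ge0$ and $Y_{l+1}=(Y_l+X_l)_+$ for $i\le l<j$. Then*
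$$Y_j\le\big(Y_i-cd_j(j-i)\big)_++U,\qquad\text{where}\quad\mathrm E[U^2\mid\mathcal F_i]\le C/d_j^2 .$$
*In particular, $\mathrm EQ_j^2\le C/d_j^2$.*

We also use the following case of the martingale invariance principle [12, Theorem 3.2].

**Lemma 8.** *For each $n$, let $(\zeta_{n,j})$ be martingale differences. Suppose their conditional variances tend to $1$ uniformly and their conditional sixth moments are uniformly bounded. If $h_n\to\infty$, then $h_n^{-1/2}\sum_{j<\lfloor sh_n\rfloor}\zeta_{n,j}$ converges weakly to $W_s$ in the Skorokhod space on compact intervals.*

### 5.3. Proof of Theorem 1 for $m\ge2$

Fix $T$ so that (11) holds with $\theta=1/2$. Put
$$\Lambda_n=\kappa^{-1/m}N_*^{(m-1)/(3m)},\qquad h=\lfloor N_*^{2/3}\rfloor ,$$
and fix a large $K$. Let $j_0$ be the first index $j\ge0$ with $u_j\ge-K$. Put $j_i=j_0+ih$, and let $j_p$ be the first of these with $u_{j_p}\ge K$. Define
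$$a_i=a-|u_{j_i}|^m,\qquad q_i=N_*^{-1/3}Q_{j_i},\qquad Z_i=\sum_{j_i\le j<j_{i+1}}\frac{Q_j}{2N_j}.$$
The points $u_{j_i}$ have spacing asymptotic to $1/\Lambda_n$, which tends to zero. Hence $p\le3K\Lambda_n$, and
$$\Sigma_n:=\sum_{i<p}\sigma(a_i)\sim\Lambda_n\int_{\mathcal I\cap[-K,K]}\sigma(a-|u|^m)\,du .\tag{13}$$
All $a_i$ lie in a compact interval $\mathcal K$ that depends on $K$.

*Step 1: one block.* Let $\phi$ range over functions with a fixed bound and a fixed Lipschitz constant. We claim that, uniformly in $\phi$, in $i<p$ and in the past,
$$\mathrm E[e^{-Z_i}\phi(q_{i+1})\mid\mathcal F_{j_i}]=\mathcal P_{a_i}\phi(q_i)+o(1).\tag{14}$$

Put $y(s)=N_*^{-1/3}(S_{j_i+\lfloor sh\rfloor}-S_{j_i})$ for $s\in[0,1]$. By (1),
$$q_{i+1}=\Gamma(q_i+y)(1),\qquad Z_i=\frac{1+o(1)}2\int_0^1\Gamma(q_i+y)(s)\,ds .$$
The $o(1)$ term has a deterministic bound. It changes $e^{-Z_i}$ by $o(1)$, because $ze^{-z/2}$ is bounded on $[0,\infty)$. The functionals
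$$y\mapsto\exp\Big(-\frac12\int_0^1\Gamma(x+y)\,ds\Big)\,\phi\big(\Gamma(x+y)(1)\big)$$
are bounded and Lipschitz in the uniform norm, uniformly in $x\ge0$ and $\phi$.

For each $n$, choose any index $i$ and any atom of $\mathcal F_{j_i}$. Pass to a subsequence along which $a_i\to a'$. By (10), (12) and Lemma 8, the conditional law of $y$ converges to that of $W_s+a's$. The limit is continuous, so Skorokhod's representation gives a coupling with uniform convergence. Thus the error in (14) tends to zero along this subsequence, uniformly in $q_i$ and $\phi$. Since the choices were arbitrary, (14) follows.

*Step 2: test functions.* An additive error is harmful where $f_a$ is small, so we shift $f_a$ by a constant. Let $0<\varepsilon<1/4$. By Lemma 1, we can choose $x_0\ge1$ and then $\eta>0$ such that, for all $a'\in\mathcal K$,
$$\mathcal P_{a'}1(x)\le\tfrac12e^{-\sigma(a')}\quad(x\ge x_0),\qquad 2\eta\le\varepsilon e^{-\sigma(a')}f_{a'}(x_0).$$
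Put $\delta=\frac\eta4\min_{\mathcal K}e^{-\sigma}$. Treating $x\ge x_0$ and $x<x_0$ separately, we get
$$\eta\,\mathcal P_{a'}1(x)+\delta\le e^{-\sigma(a')}\big(\varepsilon f_{a'}(x)+(1-\varepsilon)\eta\big),\qquad x\ge0 .\tag{15}$$

Write $F_i=f_{a_i}(q_i)$. By Lemma 1(c), $f_{a_{i+1}}-f_{a_i}\to0$ uniformly. So (14) and Lemma 1(b) show that, for large $n$,
$$\big|\mathrm E[e^{-Z_i}(F_{i+1}\pm\eta)\mid\mathcal F_{j_i}]-e^{-\sigma(a_i)}F_i\big|\le\eta\,\mathcal P_{a_i}1(q_i)+\delta .$$
Together with (15), this yields
$$\mathrm E[e^{-Z_i}(F_{i+1}+\eta)\mid\mathcal F_{j_i}]\le(1+\varepsilon)e^{-\sigma(a_i)}(F_i+\eta),\tag{16}$$
$$\mathrm E[e^{-Z_i}(F_{i+1}-\eta)_+\mid\mathcal F_{j_i}]\ge(1-\varepsilon)e^{-\sigma(a_i)}(F_i-\eta)_+ .\tag{17}$$
We may take positive parts in (17) because its left side is non-negative.

*Step 3: the upper bound.* Iterate (16), and use $Z\ge\sum_{i<p}Z_i$ and $0\le F_i\le1$. This gives
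$$\mathrm Ee^{-Z}\le\frac{1+\eta}\eta\,(1+\varepsilon)^pe^{-\Sigma_n}.\tag{18}$$

*Step 4: the lower bound.* Choose $\bar x$ such that $f_{a'}(x)\le\eta$ for $x\ge\bar x$ and $a'\in\mathcal K$. If $q_0\le1$, then $F_0\ge2\eta$. On this event, iterating (17) gives
$$\mathrm E\big[e^{-\sum_{i<p}Z_i};\,q_p\le\bar x\mid\mathcal F_{j_0}\big]\ge\eta(1-\varepsilon)^pe^{-\Sigma_n}.\tag{19}$$

Let $Z^-$ and $Z^+$ be the parts of $Z$ with $j<j_0$ and $j\ge j_p$. Over these indices,
$$\sum_j\frac1{nd_j}\le CK^{1-m}\Lambda_n .$$
By Lemma 7, $\mathrm EZ^-\le CK^{1-m}\Lambda_n$ and $\mathrm Eq_0\le CK^{-m}$. Both quantities are zero if $t_*=0$. For large $K$, Markov's inequality shows that with probability at least $1/2$,
$$q_0\le1,\qquad Z^-\le CK^{1-m}\Lambda_n .$$

On $\{q_p\le\bar x\}$, Lemma 7 gives, for $j\ge j_p$,
$$\mathrm E[Q_j\mid\mathcal F_{j_p}]\le\big(\bar xN_*^{1/3}-cd_j(j-j_p)\big)_++C/d_j .$$
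Since $d_j\ge n^{-1/3}$, the first term has sum $O(\bar x^2n)$ over $j$. It contributes $o(\Lambda_n)$ to the conditional mean of $Z^+$, and it vanishes at $j=n_T$. So with conditional probability at least $1/2$,
$$Z^+\le CK^{1-m}\Lambda_n,\qquad Q_{n_T}\le n^{2/5}.$$
Combining these two estimates with (19),
$$\mathrm E\big[e^{-Z};\,Q_{n_T}\le n^{2/5}\big]\ge\frac\eta4(1-\varepsilon)^p\exp\big(-\Sigma_n-CK^{1-m}\Lambda_n\big).\tag{20}$$

*Step 5: conclusion.* Insert (18) and (20) into (11). The error terms in (11) are negligible, since $\Lambda_n=o(n^{2\nu-1})$. Take logarithms, divide by $\Lambda_n$, and use (13). Letting $n\to\infty$, then $\varepsilon\to0$, and then $K\to\infty$ proves part 1. $\square$

### 5.4. Proof of Theorem 1 for $m=1$

Now $t_*=0$ and $d_j=j/n$. Put
$$h=\lfloor n^{2/3}\rfloor,\qquad\psi(t)=\frac{\rho(t)^2}{4(1-t)(1-\rho(t))}.$$
Block $s$ consists of the indices $j<n_T$ with $sh\le j<(s+1)h$. Define
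$$V_s=\sum_{j\text{ in block }s}\Big(\frac{Q_j}{2N_j}-\frac{\psi(j/n)}n\Big),\qquad s\ge K_1:=\lceil2K_0\rceil .$$

*Step 1: a drift identity.* We use the second-moment argument behind the Pollaczek–Khinchine formula. Let $G(y)=y(y+1)$. For every integer $x$,
$$0\le G(x)-G(x_+)\le2(x+1)_-^2 .$$
Also $G(y+X)-G(y)=2yX+X^2+X$. Hence (10) and (4) give, for integers $y\ge0$,
$$\mathrm E[G((y+X_j)_+)\mid\mathcal F_j]-G(y)=\rho(j/n)^2-2(1-\rho(j/n))y+O\big(n^{-1/3}(1+y)\big).\tag{21}$$

*Step 2: one block.* We claim that
$$\mathrm EV_s\le C/s^2,\qquad\mathrm E[e^{-2V_s}\mid\mathcal F_{sh}]\le e^{C/s^2}.\tag{22}$$
We treat two settings together. In the first, $Y=Q$ and $\mathrm E'=\mathrm E$. In the second, $Y$ follows the recursion (9) from $Y_{sh}=0$, and $\mathrm E'=\mathrm E[\,\cdot\mid\mathcal F_{sh}]$. In both settings $Y\le Q$. By Lemma 7, $\mathrm E'Y_j^2\le Cn^{2/3}/s^2$ on the block and at its right endpoint.

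Let $L\le h$ be the length of the block, and $\bar\rho=\rho(sh/n)$. Then $1-\bar\rho\asymp sn^{-1/3}$ and $s\le Cn^{1/3}$. On the block, $\rho(j/n)=\bar\rho+O(n^{-1/3})$. Summing (21) over the block gives
$$2(1-\bar\rho)\sum_j\mathrm E'Y_j=L\bar\rho^2+O(n^{2/3}/s).$$
Divide by $4(1-\bar\rho)N_{sh}\asymp sn^{2/3}$. On the block, $N_j/N_{sh}=1+O(n^{-1/3})$, and $\psi(j/n)$ varies by $O(n^{1/3}/s^2)$. So $\zeta=\sum_jY_j/(2N_j)$ satisfies
$$\mathrm E'\zeta=\sum_j\frac{\psi(j/n)}n+O(s^{-2}).$$
By Minkowski's inequality, we also have $\mathrm E'\zeta^2\le C/s^2$.

The first setting gives the first bound in (22). In the second setting, $\zeta\ge0$ implies
$$\mathrm E'e^{-2\zeta}\le1-2\mathrm E'\zeta+2\mathrm E'\zeta^2\le\exp(-2\mathrm E'\zeta+C/s^2).$$
Since $Y\le Q$, this gives the second bound.

*Step 3: the initial blocks.* For an integer $K\ge K_1$, put
$$H^K=\sum_{j<Kh}\frac{Q_j}{2N_j}-\frac{\log K}{4\kappa},\qquad V^K=\sum_{s\ge K}V_s .$$
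The function $\psi(t)-1/(4\kappa t)$ is bounded and continuous on $(0,T]$. Hence, for fixed $K$ and with deterministic errors,
$$Z=H^K+V^K+\frac{\log n}{12\kappa}+J_T+o(1),\qquad H^K=H^{K_1}+\sum_{K_1\le s<K}V_s+o(1),\tag{23}$$
where
$$J_T=\int_0^T\Big(\psi(t)-\frac1{4\kappa t}\Big)dt+\frac{\log T}{4\kappa}.$$

Clearly $H^{K_1}\ge-C$. Also $\mathrm EH^{K_1}\le C$, because (1), (12) and Doob's inequality give $\mathrm EQ_j\le Cn^{1/3}$ for $j\le K_1h$. Now (22) and (23) imply, for large $n$,
$$\mathrm Ee^{-2H^K}\le C,\qquad\mathrm Ee^{-2(H^K+V^K)}\le C,\qquad\mathrm E(H^K+V^K)\le C .\tag{24}$$

By (12) and Lemma 8, $n^{-1/3}S_{\lfloor sh\rfloor}$ converges weakly on $[0,K]$ to $W_s+as-\kappa s^2/2$. By (1) and the continuity of $\Gamma$,
$$\mathrm Ee^{-H^K}\to\mathcal A^K:=K^{1/(4\kappa)}\,\mathrm E\exp\Big(-\frac12\int_0^KR_s\,ds\Big).$$

*Step 4: the remaining blocks.* By (22), $\mathrm Ee^{-2V^K}\le e^{C/K}$. By (22) and Jensen's inequality, $\mathrm Ee^{-V^K}\ge e^{-C/K}$. Therefore
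$$\mathrm E(e^{-V^K}-1)^2\le C/K .$$
The Cauchy–Schwarz inequality, with (23) and (24), gives
$$\limsup_{n\to\infty}\big|n^{1/(12\kappa)}e^{J_T}\,\mathrm Ee^{-Z}-\mathcal A^K\big|\le CK^{-1/2}.$$
The first term does not depend on $K$, and the second does not depend on $n$. So both converge to the same finite limit, which is $\mathcal A_\kappa(a)$. It is positive by Jensen's inequality and the last bound in (24). The same limit is obtained along real $K$, because the expectation in $\mathcal A^K$ is monotone in $K$.

*Step 5: conclusion.* By Lemma 7, $\mathrm P(Q_{n_T}>n^{2/5})\to0$. By (23), (24) and Cauchy–Schwarz,
$$\mathrm E\big[e^{-Z};\,Q_{n_T}>n^{2/5}\big]=o(n^{-1/(12\kappa)}).$$
Thus (11) places all limit points of $n^{1/(12\kappa)}P_n$ between $(1-\theta)\mathcal A_\kappa(a)e^{-J_T}$ and $\mathcal A_\kappa(a)e^{-J_T}$. As $T\to1$ we have $J_T\to J$. Letting $T\to1$ and then $\theta\to0$ proves part 2. $\square$

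## 6. Appendix

### 6.1. Proof of Lemma 1

Let $w=\operatorname{Ai}'/\operatorname{Ai}$ to the right of the largest zero of $\operatorname{Ai}$. The Airy equation gives
$$\operatorname{Ai}'(z)^2-z\operatorname{Ai}(z)^2=\int_z^\infty\operatorname{Ai}(x)^2\,dx>0,$$
so $w'=z-w^2<0$. Thus $w$ decreases from $+\infty$ to $-\infty$. It follows that $z(a)$ is well defined and smooth, and that $\sigma>0$. The standard expansion $w(z)=-\sqrt z-1/(4z)+O(z^{-5/2})$ as $z\to\infty$ completes (a).

Next, $f_a'(x)/f_a(x)=w(x+z(a))-a$. This is zero at $x=0$ and negative for $x>0$. Direct differentiation gives
$$\tfrac12f_a''+af_a'-\tfrac x2f_a=-\sigma(a)f_a .$$
By Itô's formula and $f_a'(0)=0$, the process $\exp(\sigma(a)t-\frac12\int_0^tR_s\,ds)f_a(R_t)$ is a local martingale. It is bounded for $t\le1$, which proves (b).

Part (c) follows from the superexponential decay of $\operatorname{Ai}$ and $\operatorname{Ai}'$, and from $R_s\ge x+W_s+as$. $\square$

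### 6.2. Proof of Lemma 2

Take as unknowns the sums $c_1+\dots+c_r$ for $r\le\ell$, and the $c_r$ for $r>\ell$. Then (2) is a fixed point equation $\mathbf x=\mathcal T_\alpha\mathbf x$. Write $\|\cdot\|_t$ for the uniform norm on $[0,t]$. Since $\Gamma$ is Lipschitz and the $g_r$ are linear in $\mathbf c$,
$$\|\mathcal T_\alpha\mathbf x-\mathcal T_{\alpha'}\mathbf x'\|_t\le C|\alpha-\alpha'|+C\int_0^t\|\mathbf x-\mathbf x'\|_s\,ds,\qquad t\le T .$$
Picard iteration and Gronwall's inequality give existence, uniqueness and both stability statements. The solution is Lipschitz in time, because $\Gamma$ maps Lipschitz paths to Lipschitz paths. This proves (a).

For (b) we use Lemma 5, whose proof needs only (a). If $\alpha^{(n)}\to\alpha$, then $\mathbf C(\lfloor nt\rfloor)/n\to\mathbf c(t)$ in probability. So $c_r\ge0$.

At step $j$, each clause of length at least two is removed or becomes a unit clause with probability at least $3/(2N_j)$. Moreover,
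$$1-\frac3{2N_j}\le\Big(1-\frac1{N_j}\Big)^{3/2}.$$
Hence $\mathrm E\sum_{r\ge2}C_r(j)\le n|\alpha^{(n)}|(1-j/n)^{3/2}$. Dividing by $n$ and passing to the limit gives (b). $\square$

### 6.3. Proof of Lemma 3

If $y(0)=0$, then $\Gamma(y)(t)=\sup_{s\le t}(y(t)-y(s))$. Since $g_1\le\rho$, every fluid path satisfies
$$c_1(t)\le\int_0^t(\rho(s)-1)_+\,ds .\tag{25}$$
For critical $\alpha$ this gives $c_1\equiv0$.

Where $\rho>0$, the sums $c_1+\dots+c_r$ with $r\ge2$ are positive, so they are not reflected. There $c_r'=g_r$ for $r\ge3$. Also $c_2'=g_2$ if $\ell=1$, and $c_2'=g_1+g_2-1$ if $\ell\ge2$. This is a linear system with analytic coefficients, and it gives (3). Since $\rho<1$ away from $t_*$, the zero of $1-\rho$ has finite order $m$. This order is even at an interior maximum.

By continuity,
$$1-\rho(t)\asymp|t-t_*|^m\quad\text{on }[0,T].\tag{26}$$
Lemma 2(a) gives $|\mathbf c^{(n)}-\mathbf c|\le Cn^{-1/3}$, which is the first part of (4). Thus $(\rho_n-1)_+\le Cn^{-1/3}$, and it vanishes unless $|t-t_*|\le Cn^{-1/(3m)}$. Now (25) gives the second part of (4).

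Let $b=c_2$ if $\ell=1$, and $b=c_1+c_2$ if $\ell\ge2$. Define $b^{(n)}$ in the same way. Neither is reflected near $t_*$, so $b^{(n)}-b$ has derivative $O(n^{-1/3})$ there. By (4), it differs from $c_2^{(n)}-c_2$ by $o(n^{-1/3})$. Dividing by $1-t$ gives (5). $\square$

### 6.4. Proof of Lemma 4

At each step, reveal the selected clause and the chosen literal. For every other clause, reveal only whether it contains that literal, its negation, or neither. By induction, given everything revealed, the remaining clauses are independent and uniform on the unassigned variables, subject to their lengths.

The chosen literal depends only on the selected clause and on the coins of the algorithm. So an unselected clause of length $r$ contains it with probability $r/(2N_j)$, and contains its negation with the same probability. These events are independent for different clauses.

The step creates no empty clause exactly when none of the $Q_j$ unselected unit clauses is that negation. This has probability $(1-1/(2N_j))^{Q_j}$. Given this event, the transition is that of the surviving chain. Multiplying over the first $n_T$ steps proves the lemma. $\square$

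### 6.5. Proof of Lemma 5

Let $\xi_r(j)$ be the change in $C_r$ at step $j$ caused by the unselected clauses. Given the past, it is a difference of two independent binomial variables with bounded means, and
$$\mathrm E[\xi_r(j)\mid\mathcal F_j]=g_r(j/n,\mathbf C(j)/n)+O(1/n).$$
The conditional moment generating function of the centered variable is at most $e^{Cs^2}$ for $|s|\le1$. Apply the maximal inequality to the exponential supermartingale with $|s|=cn^{\nu-1}$. With probability at least $1-\exp(-cn^{2\nu-1})$, for all $r$ and all $j\le n_T$,
$$\Big|\sum_{i<j}\big(\xi_r(i)-g_r(i/n,\mathbf C(i)/n)\big)\Big|\le Cn^\nu .\tag{27}$$

For $r>\ell$, no clause of length $r$ is ever selected. So $C_r(j)=C_r(0)+\sum_{i<j}\xi_r(i)$.

For $r\le\ell$, put $B_r=C_1+\dots+C_r$. A clause of length at most $r$ is selected at step $j$ exactly when $B_r(j)>0$. Therefore $B_r=E_r+I_r$, where
$$E_r(j)=B_r(0)+\sum_{i<j}\big(\xi_1(i)+\dots+\xi_r(i)-1\big),\qquad I_r(j)=\#\{i<j:B_r(i)=0\}.$$
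We claim that
$$\max_{i\le j}E_r(i)_-\le I_r(j)\le1+\max_{i\le j}E_r(i)_- .\tag{28}$$
This is a lattice analogue of the two-sided estimate for switched paths in [14, Lemmas 3 and 4]. The left inequality holds because $B_r\ge0$ and $I_r$ is non-decreasing. For the right inequality, suppose $I_r(j)>0$, and let $i<j$ be the last index with $B_r(i)=0$. Then $I_r(j)=I_r(i)+1=1-E_r(i)$.

By (28), $|B_r-\Gamma(E_r)|\le1$. On the event (27), the path $\mathbf C(\lfloor nt\rfloor)/n$ therefore satisfies (2), started from $\alpha^{(n)}$, up to a uniform error $O(n^{\nu-1})$. Lemma 2(a) completes the proof. $\square$

### 6.6. Proof of Lemma 6

We use a standard first-moment argument. Write $N=N_{n_T}$, $C_r=C_r(n_T)$, and
$$\Delta=\sum_{r\ge2}\frac{r(r-1)C_r}{N-1}.$$
By (8) and Lemma 2(b), $\Delta\le k^2|\alpha|(1-T)^{1/2}+o(1)$. The expected number of clauses containing two given variables is $\Delta/N$.

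Consider the incidence graph of variables and clauses. The expected number of cycles through $i\ge2$ clauses is at most $\Delta^i$. The expected number of paths joining two distinct unit clauses through $i\ge0$ longer clauses is at most $C_1^2\Delta^i/N$. So, except with probability
$$\frac{\Delta^2+C_1^2/N}{1-\Delta},$$
the graph is a forest with at most one unit clause in each tree. Since $C_1\le n^{2/5}+1$, this probability is below $\theta/2$ when $T$ is close to $1$.

The algorithm cannot fail on such a forest. Indeed, unit clauses have priority, so the tree of the variable being assigned contains no unselected unit clause. Hence no empty clause appears. Removing the variable splits its tree into subtrees, each containing at most one shortened clause. So the property is preserved at every step. $\square$

### 6.7. Proof of Lemma 7

By (10), (4) and (26), $\mu_l\le-cd_l+Cn^{-1/3}$ for all $l<n_T$. We first check that, for every $i'\le j$,
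$$\sum_{l=i'}^{j-1}d_l\ge c\,(j-i')\,d_j .$$
Put $L=j-i'$ and $D=|j-nt_*|$, and note that $D\ge n^{2/3}$. If $L\le D/2$, every index in the sum is at distance at least $D/2$ from $nt_*$. If $L>D/2$, at least half of the indices are at distance at least $L/8\ge D/16$. This proves the inequality.

For large $K_0$ we conclude that
$$\sum_{l=i'}^{j-1}\mu_l\le-2d\,(j-i')\quad\text{for all }i'\le j,\qquad\text{where }d=cd_j\le1 .$$
Let $M_j=\sum_{l<j}(X_l-\mu_l)$. By (1), the asserted inequality holds with
$$U=\max_{i\le l\le j}\big(M_j-M_l-d(j-l)\big).$$

For $r\ge0$, let $M_r^*$ be the maximum of $|M_j-M_l|$ over $l\in[i,j]$ with $j-l\le2^rd^{-2}$. By Burkholder's inequality and (10),
$$\mathrm E[(M_r^*)^6\mid\mathcal F_i]\le C\,2^{3r}d^{-6}.$$
Since $(x-y)_+^2\le x^6/y^4$ for $x\ge0$ and $y>0$,
$$U^2\le(M_0^*)^2+\sum_{r\ge1}\big(M_r^*-2^{r-1}/d\big)_+^2\le(M_0^*)^2+16d^4\sum_{r\ge1}2^{-4r}(M_r^*)^6 .$$
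The conditional expectation of the right side is at most $C/d^2$. Taking $i=0$ and $Y=Q$ gives the last assertion of the lemma. $\square$
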